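\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Advection diffusion equations in unknown geometries]{Inverse problems for advection diffusion equations in unknown geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet--to--Neumann map of $-\Delta_g+X$, known on an arbitrary open piece of the boundary of a compact manifold of dimension $n\ge3$, determines simultaneously the manifold, the smooth metric $g$, and the real advection term $X\in L^{2n}$, up to a diffeomorphism and a time change. No geometric assumption is made, and every bounded measurable advection term is allowed. For incompressible flows and full data, the metric and the flow are determined up to an isometry.
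\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout this paper $(M,g)$ is a smooth compact connected Riemannian manifold with nonempty smooth boundary, and $n=\dim M\ge3$. Given a real vector field $X\in L^{2n}(M,TM)$, the operator
\[
L_{g,X}=-\Delta_g+X
\]
describes steady transport with anisotropic diffusion $g$ and advection $X$. We ask whether boundary measurements determine a discontinuous advection term when the diffusion, and the manifold itself, are unknown as well.

Let $\Gamma\subset\p M$ be open and nonempty. By the maximum principle and the Fredholm alternative, every $f\in C_0^\infty(\Gamma)$ is the trace of a unique solution $u\in H^1$ of $L_{g,X}u=0$. The local Dirichlet--to--Neumann map $\Lambda^\Gamma_{g,X}f=\p_\nu u\,dS|_\Gamma$ is defined weakly by
\[
\langle\Lambda^\Gamma_{g,X}f,\varphi\rangle=\int_M\big(\langle du,dv\rangle+X(u)v\big)\,dV,\quad\varphi\in C_0^\infty(\Gamma),
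\]
where $v\in H^1$ has trace $\varphi$. It is unchanged by diffeomorphisms fixing $\Gamma$. It is also unchanged by the time change
\[
c^{-1}L_{g,X}=L_{cg,X_c},\quad X_c=c^{-1}\Big(X+\frac{n-2}2\nabla_g\log c\Big),
\]
when $0<c\in C^\infty(M)$ and $c|_\Gamma=1$.

For the Euclidean metric, the determination of $X$ was studied in \cite{CNS}, \cite{Salo}, \cite{KS}, \cite{Poh}. Discontinuous advection terms were reached by Krupchyk and Uhlmann \cite{KU} on admissible manifolds, i.e. those embedded conformally in the product of a line and a simple manifold.

\begin{thm}[\cite{KU}]\label{thm_old}
On a known admissible manifold, $\Lambda^{\p M}_{g,X}$ determines a real vector field $X\in H^1\cap L^\infty$.
\end{thm}

See \cite{Sel} for partial data and $X\in W^{1,n}\cap L^\infty$, and \cite{CJLT2} for $H^1$ conductivities, i.e. rough gradient fields, in Euclidean domains with full data. The restrictions on the geometry were removed in 2026, when the anisotropic Calder\'on problem for smooth metrics was solved in \cite{O1}, \cite{O2}; see also \cite{CJLT}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} then recovered the metric together with complex first and zeroth order terms. Their result requires all the coefficients to be smooth. They allow bounded potentials when the metric and a smooth first order term are known. Our main result is the following.

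\begin{thm}\label{thm_main}
Let $(M_j,g_j)$, $j=1,2$, be as above, with a common nonempty open boundary piece $\Gamma$, and let $X_j\in L^{2n}(M_j,TM_j)$ be real. Then $\Lambda^\Gamma_{g_1,X_1}=\Lambda^\Gamma_{g_2,X_2}$ if and only if there are a smooth diffeomorphism $F:M_1\to M_2$ and $0<c\in C^\infty(M_1)$ such that $F|_\Gamma=\id$, $c|_\Gamma=1$, and
\[
F^*g_2=cg_1,\quad F^*X_2=c^{-1}\Big(X_1+\frac{n-2}2\nabla_{g_1}\log c\Big).
\]
\end{thm}

\begin{cor}\label{cor_main}
Assume that $\Lambda^\Gamma_{g_1,X_1}=\Lambda^\Gamma_{g_2,X_2}$.
\begin{itemize}
\item[(i)] If $\Gamma=\p M_1=\p M_2$ and $\div_{g_j}X_j=0$, then $F$ is an isometry and $F^*X_2=X_1$.
\item[(ii)] If $(M_1,g_1)=(M_2,g_2)$, then $X_1=X_2$.
\end{itemize}
\end{cor}

We know of no earlier result in dimension $n\ge3$ which recovers an arbitrary smooth metric in the presence of an unknown discontinuous first order term.

\textbf{Remark 1.} Part (ii) removes the admissibility, the derivative, the boundedness, and the full data from Theorem \ref{thm_old}. Part (i) needs full data: otherwise one may take $X_1=0$ and $c^{(n-2)/2}$ harmonic and nonconstant.

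\textbf{Remark 2.} Some regularity of the metric is necessary, as uniqueness with local data fails for H\"older metrics \cite{DKN}. We do not claim that the exponent $2n$ is optimal. The scale invariant exponent is $n$.

Let us explain the proof. As in \cite{O1}, we merge the two Green functions into a kernel $H(x,y)$ which solves one equation in each variable, and continue it to the complement of a tube $|x-y|\lesssim r(y)$, with $\log r$ concave. From \cite{CFKU} we take the negatively curved metric attached to $r$, the multiplier used in Proposition \ref{prop_crude}, and the scheme of shrinking the tube while improving a bound on the difference of the coefficients. In \cite{CFKU} that difference is a high power of $r$ in harmonic coordinates. No such bound is available here, since a tube of radius $r$ does not control $X_1-X_2$ at frequencies much larger than $1/r$, and since the metrics are only $W^{1,2n}$ in harmonic coordinates.

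Three new steps overcome this. First, we compare only the conformal classes, in smooth coordinates built from conformal geodesics, which do not involve $X_j$. Second, we prove an almost scale invariant pointwise bound for $H$, without assuming that $X_1-X_2$ tends to zero with $r$. An energy estimate gives a crude bound. At a point where a weighted supremum of $H$ is large, the crude bound forces $H$ to be a single multipole of moderate degree, and an estimate for the conformal Killing operator excludes this. Third, we deduce that the change between the two systems of harmonic coordinates is conformal up to an error of size about $r^{4/3}$ in a weak norm. Integration along the conformal geodesics makes this a pointwise bound for the metrics. As $4/3>1$, the tube can be shrunk further.

Section \ref{sec_car} contains the Carleman estimate and the continuation results. In Section \ref{sec_tube} we state a local theorem and continue $H$ outside thin tubes. The kernel is estimated in Section \ref{sec_est}, the local theorem is proved in Section \ref{sec_loc}, and Theorem \ref{thm_main} in Section \ref{sec_glob}. The appendices treat boundary determination and conformal geodesic coordinates.

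\section{Carleman estimates and continuation results}\label{sec_car}

Let $\mathcal L$ be the class of real operators $-a^{ij}\p_i\p_j+b\cdot\p$ on open subsets of $\R^n$, with $a$ Lipschitz and positive definite and $b\in L^{2n}$. Their solutions lie in $W^{2,2n}_{\rm loc}\subset C^{1,1/2}$. They satisfy the maximum principle and the usual interior estimates, uniformly on small balls, see \cite[Chapters 8, 9]{GT}. We write $B_R=B(0,R)$, $x=(x',x_n)$ and $W=\{x_n<0\}$. The norm $\|\cdot\|_\Lip$ includes the supremum.

If $L=-\Delta_g+X\in\mathcal L$, then $L^*\omega=0$ has a positive solution $\omega\in W^{1,2n}$ on each small ball, obtained by perturbing the constant $1$. We have
\begin{equation}\label{eq_dag}
L^\dagger:=\omega^{-1}L^*\omega=-\Delta_g+X^\dagger\in\mathcal L,\quad X^\dagger=-X-2\nabla_g\log\omega.
\end{equation}

\begin{prop}\label{prop_car}
Let $\varphi$ be smooth near a compact set $D\subset\R^n$. Assume that on $D$ we have $d\varphi\ne0$ and $\varphi''(\theta_1,\theta_1)+\varphi''(\theta_2,\theta_2)>0$ for orthonormal $\theta_1,\theta_2$ with $\theta_1\parallel\nabla\varphi$. There is $\epsilon_0>0$ such that if $L\in\mathcal L$ and $\|a-I\|_\Lip\le\epsilon_0$, then for large $\tau$,
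\[
\sum_{|\alpha|\le2}\tau^{3-2|\alpha|}\|e^{\tau\varphi}\p^\alpha u\|^2_{L^2}\le C\|e^{\tau\varphi}Lu\|^2_{L^2},\quad u\in H^2,\ \supp u\subset D.
\]
The constants are uniform when $\|b\|_{L^{2n}}\le\epsilon_0$.
\end{prop}

\begin{proof}
Put $v=e^{\tau\varphi}u$, $S=\p_ia^{ij}\p_j+\tau^2a(d\varphi,d\varphi)$, $Av=-2\tau a(d\varphi,dv)-\tau(\Delta\varphi)v$, and $\|v\|_\tau=\|(\tau^2-\Delta)v\|$. When $a=I$, the classical commutator argument \cite[Section 28.2]{Hor} gives
\[
\tau^{-1}\|v\|_\tau^2\le C_1(Sv,Av)+C_2\tau^{-1}(\|Sv\|^2+\|Av\|^2).
\]
After integration by parts, $\tau^{-1}(Sv,Av)$ is a quadratic form in $(\tau v,\nabla v)$ involving at most one derivative of $a$. Passing from $I$ to $a$ therefore changes the right hand side by $O(\epsilon_0)\tau^{-1}\|v\|^2_\tau$, and so $\tau^{-1}\|v\|_\tau^2\lesssim\|(S+A)v\|^2$. The remaining terms of $e^{\tau\varphi}Lu$ are $O(1+|b|)(|\nabla v|+\tau|v|)$. They are absorbed by splitting $b$ into a bounded part and a part small in $L^{2n}$, and using $H^{1/2}\subset L^{2n/(n-1)}$.
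\end{proof}

Suppose that $\chi\in C_0^\infty(D)$ equals $1$ on $O$, that $\supp d\chi\subset S\cup\{\varphi<\varphi_0\}$ with $S\subset D$ open, and that $\varphi\ge\varphi_1$ on $O$ and $\varphi\le\varphi_2$ on $\supp\chi$. Applying the estimate to $\chi u$, where $Lu=0$ in $D$, and optimizing in $\tau$, we get
\begin{equation}\label{eq_three}
\|u\|_{L^2(O)}\le C\|u\|_{L^2(S)}^\theta\|u\|_{L^2(D)}^{1-\theta},
\end{equation}
with $\theta=(\varphi_1-\varphi_0)/(\varphi_2-\varphi_0)$. The weights $\pm\log|x|+\epsilon\log^2|x|$ give three sphere inequalities, inwards and outwards. Their exponents are as close as we wish to those of Hadamard when $\|a-I\|_\Lip$ is small. By scaling, unique continuation holds in $\mathcal L$, and by \eqref{eq_dag} it holds for the adjoints.

Given two operators in $\mathcal L$, we call $H(x,y)\in L^2_{\rm loc}$ a \emph{joint solution} if it solves the first equation in $x$ and the second in $y$. Arguing in one variable at a time, we see that joint solutions have the unique continuation property, and that
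\begin{equation}\label{eq_int}
\big(|H|+\sigma|\nabla H|+\sigma^2|\nabla_x\nabla_yH|\big)(x,y)+\sigma^{2-n}\int_{B(x,\sigma/2)}|\nabla_x^2H(\cdot,y)|
\lesssim\sigma^{-n}\|H\|_{L^2},
\end{equation}
where the norm is over $B(x,\sigma)\times B(y,\sigma)$. The rest of this section adapts to the class $\mathcal L$ the continuation arguments of \cite{O1}; see also \cite[Section 3]{CJLT} and \cite{CFKU}.

\begin{lem}\label{lem_cross}
Let $D_j$ be bounded domains and let $\emptyset\ne S_j\Subset D_j$, $O_j\subset D_j$ be open. Assume that solutions of the $j$-th equation satisfy \eqref{eq_three} for these sets, with $\theta_1+\theta_2>1$. If $H$ is an $L^2$ joint solution on $(D_1\times S_2)\cup(S_1\times D_2)$, there is a joint solution on $O_1\times(O_2\cup S_2)$, of $L^2$ norm $\lesssim\|H\|_{L^2}$, which equals $H$ on $O_1\times S_2$.
\end{lem}

\begin{proof}
We may assume $S_2\subset O_2$. Restriction of $L^2$ solutions from $D_1$ to $S_1$ is compact and injective. Hence they have an orthonormal basis $u_i$ which is orthogonal on $S_1$, with norms $\mu_i\in(0,1]$ there. The functions $v_i(y)=\mu_i^{-2}\int_{S_1}H(x,y)u_i(x)dx$ are solutions in $D_2$, we have $H=\sum u_i\otimes v_i$ on $D_1\times S_2$, and
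\[
\sum\|v_i\|^2_{L^2(S_2)}+\sum\mu_i^2\|v_i\|^2_{L^2(D_2)}\lesssim\|H\|^2.
\]
Apply \eqref{eq_three} first in $x$, and then in $y$ together with H\"older's inequality. The sum of the terms with $2^{-l-1}<\mu_i\le2^{-l}$ then has norm $\lesssim2^{-l\theta_1}2^{l(1-\theta_2)}\|H\|$ on $O_1\times O_2$. This is summable in $l$.
\end{proof}

\begin{lem}\label{lem_lewy}
There is $\epsilon_0>0$ with the following property. Assume that both operators satisfy $\|a-I\|_\Lip\le\epsilon_0$ near $0$. Let $f$ be smooth, $f(0,0)=0$, and
\[
f(x,y)\ge x_n+y_n+2|x'|^2+2|y'|^2-o(|x|^2+|y|^2).
\]
Then every joint solution given near $(0,0)$ on $\{f>0\}$ extends across $(0,0)$.
\end{lem}

\begin{proof}
Let $\psi=x_n+|x'|^2-x_n^2/2$. Near the origin $f\ge\psi(x)+\psi(y)+(|x|^2+|y|^2)/4$, and $\varphi=\psi-\psi^2/4$ satisfies the hypothesis of Proposition \ref{prop_car}. For $\delta\ll\sigma^2$ and $\sigma\ll R^2\ll1$, use in both variables the sets
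\begin{align*}
D&=\{|x|<3R,\ -\sigma<\psi<\sigma+4\delta\},\quad O=\{|x|<R,\ -\delta<\psi<\sigma+2\delta\},\\
S&=\{|x|<2R,\ \delta-\sigma<\psi<\sigma+3\delta\}\cap\{|x|>R\text{ or }\psi>\sigma+\delta\}.
\end{align*}
Then $f>0$ on the closures of $D\times S$ and $S\times D$, and \eqref{eq_three} holds with $\theta=1/2+\sigma/8+O(\delta/\sigma)>1/2$. Lemma \ref{lem_cross} gives a joint solution on $O\times O$. A point of $\{f>0\}$ near the origin is joined to $O\times S$, within $\{f>0\}\cap(O\times O)$, by increasing $y_n$. Hence the two solutions agree at that point.
\end{proof}

\begin{prop}\label{prop_init}
For every $\delta\in(0,1)$ there are $R,C,\epsilon_0>0$ as follows. Assume that both operators satisfy $\|a-I\|_\Lip+\|b\|_{L^{2n}}\le\epsilon_0$ on $B_R$. Let $H$ be a joint solution on
\[
\{(x,y)\in B_R\times B_R:\ x\ne y,\text{ and }x\in W\text{ or }y\in W\},
\]
with $|H|\le|x-y|^{2-n}$. Then there is a joint solution on $\{x,y\in B_{10},\ |x-y|>\delta\}$, bounded by $C$, which equals $H$ for $y\in W$.
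\end{prop}

\begin{proof}
First let $D_1=\{1/4<|x|<5\}$, $O_1=\{1/2<|x|<4\}$, and let $S_1$ be a ball in $O_1\cap W$. A chain of balls gives a fixed $\theta_1>0$. Let $S_2,O_2,D_2$ be the balls with center $-e_n/20$ and radii $1/20$, $1/20+2c_0$, $1/10$. For small $c_0$ we have $\theta_2>1-\theta_1$, and Lemma \ref{lem_cross} applies. After a dilation we see that for any fixed $l$, with $R$ large and $\epsilon_0$ small, $H$ continues from $\{y\in W\}$ to
\begin{equation}\label{eq_far}
\{l/2<|x|<4l\}\times B_{2c_0l},
\end{equation}
where $c_0$ is independent of $l$.

For $e\in\{\pm e_1,\dots,\pm e_n\}$ consider the convex set
\[
C_e=\{x,y\in B_{11}:(y-x)\cdot e>\delta/(2n)\}.
\]
If $e\ne e_n$, let $q=Ne-2e_n$ with $N$ large. Then $B(q,1)\subset W$, and $C_e$ is covered by finitely many products $\{|x-q|>R_2\}\times B(q,R_1)$ with $1<R_1<R_2$. For each of them choose $\sigma<1$ with $R_1/\sigma<R_2$, and put
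\begin{gather*}
D_1=\{1<|x-q|<3l\},\quad S_1=\{l<|x-q|<2l\},\\
O_1=\{R_2<|x-q|<2l\},\\
D_2=B(q,c_0l),\quad S_2=B(q,\sigma),\quad O_2=B(q,R_1).
\end{gather*}
For large $l$ the data on $S_1\times D_2$ are supplied by \eqref{eq_far}. The exponents can be taken arbitrarily close to
\[
\frac{\log R_2}{\log l}\quad\text{and}\quad1-\frac{\log(R_1/\sigma)}{\log(c_0l/\sigma)},
\]
whose sum exceeds $1$ for large $l$. By unique continuation in $y$, the resulting extensions agree with each other, and with $H$ when $y\in W$. For $e=e_n$ we exchange $x$ and $y$. Each nonempty set $C_e\cap C_{e'}$ is convex and meets $W\times W$, so the extensions to the sets $C_e$ fit together. They equal $H$ on the convex sets $C_e\cap\{y\in W\}$. The bound follows from \eqref{eq_int}.
\end{proof}

\section{The mixed Green kernel outside thin tubes}\label{sec_tube}

We make the following assumptions near $0\in\R^n$.
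\begin{itemize}
\item[(A1)] The metrics $g_1$ and $g_2=g_1+k$ are in normal form, see Definition \ref{def_nf}. In particular $g_1$ is smooth, $g_1(0)=I$, and $k$ is continuous, vanishes on $W$, and is smooth on $\{x_n\ge0\}$.
\item[(A2)] $L_j=-\Delta_{g_j}+X_j$ with $X_j\in L^{2n}$ real, and $L_1=L_2$ on $W$. We define $L_1^\dagger=-\Delta_{g_1}+X^\dagger$ by \eqref{eq_dag}, with $\omega(0)=1$.
\item[(A3)] There is a joint solution $H$ for $(L_1^\dagger,L_2)$, defined when $x\ne y$ and $x\in W$ or $y\in W$, such that $|H|\lesssim|x-y|^{2-n}$ and
\[
\int(L_1\varphi)(x)H(x,y)\,\omega(x)dV_{g_1}(x)=\varphi(y),\quad y\in W,\ \varphi\in C_0^\infty.
\]
\end{itemize}

\begin{thm}\label{thm_loc}
Under \textup{(A1)--(A3)}, $L_1=L_2$ near $0$.
\end{thm}

Replace $g_j(x)$, $X_j(x)$, $\omega(x)$, $H(x,y)$ by $g_j(\lambda x)$, $\lambda X_j(\lambda x)$, $\omega(\lambda x)$, $\lambda^{n-2}H(\lambda x,\lambda y)$. The assumptions are preserved. As $\lambda\to0$, on bounded sets, $g_1\to I$ in $C^\infty$, $k\to0$ in $C^\infty(\{x_n\ge0\})$, and $X_j,X^\dagger\to0$ in $L^{2n}$.

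We shall fix a small $\eta$ and a large $K$, depending only on $n$, then a small $\varepsilon$, and finally a small $\lambda$. \emph{All constants are independent of $\lambda$ and of the parameter $s$ below.} Those arising from the geometry and from interior estimates are also independent of $\varepsilon$. In the expressions $r^{C\eta}$ and $w^{-C}$, the number $C$ depends only on $n$.

\subsection*{The radius}
Set
\[
p=-e_n,\quad\gamma=|x-p|^{-4}g_1,\quad t=\tfrac14-|x-p|^{-2},\quad Y=\{\tfrac12<|y-p|<3\}.
\]
Inversion about $p$ shows that near $\overline Y$ the curvature of $\gamma$ tends to zero with $\lambda$, and $\Hess_\gamma t\le-\gamma$. Note that $t(0)<0$, that the inner boundary of $Y$ lies in $W$, and that $t>s_0:=1/10$ on the outer boundary. Fix a smooth convex function $\psi\ge0$ with $\psi(t)=3/4-t$ for $t\le1/2$ and $\psi(t)=0$ for $t\ge1$. For $0<s\le s_0$ put
\begin{gather*}
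r=r_s=\varepsilon e^{t-\Psi_s(t)},\quad\Psi_s(t)=\int_s^{s_0}\psi(t/\sigma)\sigma^{-K-1}d\sigma,\\
\beta=\p_t\log r,\quad w=\min(s_0,\max(t,s)).
\end{gather*}
Then $r$ is nondecreasing in $t$ and in $s$, $\beta\ge1$, $\p_t\beta\le0$, and $r_s\to0$ on $\{t\le0\}$ as $s\to0$. Directly from the definition,
\begin{equation}\label{eq_r}
\beta\asymp w^{-K-1},\quad|\p_t^j\log r|\lesssim w^{-K-j}\ \ (j\ge1),\quad w^{-K}\lesssim\log\frac1r\lesssim_\varepsilon s^{-K-1}.
\end{equation}
Thus the derivatives of $\log r$ are bounded by powers of $\log(1/r)$, and $r,\beta$ change by bounded factors over distances $O(r^\eta)$.

Proposition \ref{prop_init}, with $\delta$ a small multiple of $\varepsilon$, continues $H$ to $|x-y|>\delta$ with a uniform bound. For a solution $u$ of $L_1u=0$ in $B_7$ define
\begin{equation}\label{eq_T}
Tu(y)=\int L_1(\chi u)(x)H(x,y)\,\omega(x)dV_{g_1}(x),\quad y\in B_6,
\end{equation}
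where $\chi\in C_0^\infty(B_7)$ equals $1$ near the set where $H(\cdot,y)$ is undefined. The integral does not depend on $\chi$. We have $L_2Tu=0$ and $Tu=u$ on $W$. In particular $T1=1$.

Until the last paragraph of Section \ref{sec_loc} we fix $s$ and assume that
\begin{equation}\label{eq_hyp}
|k|\le r_s^{5/4}\quad\text{on }\{x_n\ge0,\ |x-p|\le4\}.
\end{equation}
This implies the same inequality for larger $s$. Interpolating on half balls of radius $r^\eta$ with the uniform $C^\infty$ bounds for $k$, we get
\begin{equation}\label{eq_dk}
|\p^\alpha k|\lesssim r^{6/5}\quad\text{on }Y\cap\{x_n>0\},\quad|\alpha|\le2.
\end{equation}

\subsection*{The tube}
Following \cite{CFKU}, let $\varpi=r|x-p|^2$, $h_j=\varpi^{-2}g_j$, and $h=h_1=r^{-2}\gamma$. With $\varrho=\log r$, the sectional curvature of $h$ on the plane of a $\gamma$-orthonormal pair $\theta_1,\theta_2$ is
\[
r^2\Big(\operatorname{sec}_\gamma+\sum_i\big(\Hess_\gamma\varrho(\theta_i,\theta_i)+(\theta_i\varrho)^2\big)-|d\varrho|_\gamma^2\Big)\le-\kappa,\quad\kappa:=r^2\beta.
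\]
It is also $O(r^{2-\eta})$. In the norms of $h$, \eqref{eq_dk} gives
\begin{equation}\label{eq_h}
|h_2-h|\lesssim r^{7/6},\quad|\nabla(h_2-h)|\lesssim r^{13/6}.
\end{equation}
Let $\ell=\ell_s(x,y)$ be the $h$-distance. Functions such as $r$ and $\kappa$ are evaluated at $y$. For $0<\ell<3r^{-\eta}$, the function $\ell$ is smooth and comparable to $|x-y|/r$. Let $\Pi$ be the parallel transport from $y$ to $x$, and let $\perp$ denote the component normal to the geodesic. For a tangent vector $\Xi=(a,b)$ at $(x,y)$, put $\Xi^v=a-\Pi b$. Then $d\ell(\Xi)=\langle\Xi^v,\nabla_x\ell\rangle$. The Hessian of $\ell$ for $h\oplus h$ is the index form of the Jacobi field with end values $a^\perp,b^\perp$. The curvature bounds therefore give
\begin{align}
\Hess\ell(\Xi,\Xi)&\gtrsim\ell^{-1}|(\Xi^v)^\perp|^2+\kappa\ell(|a^\perp|^2+|b^\perp|^2),\label{eq_conv}\\
\Hess\ell(\Xi,\Xi)&=\ell^{-1}|(\Xi^v)^\perp|^2+O(r^{3/2})|\Xi|^2.\label{eq_flat}
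\end{align}

\begin{prop}
The kernel $H$ continues as a joint solution to
\[
\mathcal D_s=\{y\in Y,\ |x-y|<1/10,\ \ell_s>1/2\}.
\]
\end{prop}

\begin{proof}
This is known for $s_0$. The domains increase as the parameter decreases, and continuations are unique by unique continuation in $x$. It is thus enough to continue $H$ slightly across $\{\ell_\sigma=1/2\}$, given that it is defined on $\mathcal D_\sigma$ for some $\sigma\ge s$. For $y$ near $\p Y$ this has been done, since then $y\in W$ or $r\ge\varepsilon$.

At any other point use $h$-normal coordinates in both factors, with $d\ell=dx_n+dy_n$ at the origin. By \eqref{eq_conv},
\[
\ell-\tfrac12\ge x_n+y_n+2c\kappa(|x'|^2+|y'|^2)-o(|x|^2+|y|^2).
\]
In the variables $c\kappa x$, $c\kappa y$, the normalized leading coefficients satisfy $\|a-I\|_\Lip\lesssim r^{1/6}$ near $0$, by \eqref{eq_h}. Hence Lemma \ref{lem_lewy} applies when $\varepsilon$ is small. We take finitely many of the local extensions, on sets which are products in a collar of $\{\ell=1/2\}$. Every component of an overlap meets $\{\ell>1/2\}$, so they fit together.
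\end{proof}

\section{Estimates for the mixed Green kernel}\label{sec_est}

We begin with a crude bound for
\[
\mathcal B(s)=1+\sup\{|H(x,y)|:(x,y)\in\mathcal D_s,\ \ell_s\ge2\}.
\]

\begin{prop}\label{prop_crude}
We have $\log\mathcal B(s)\lesssim s^{-K-1}$.
\end{prop}

\begin{proof}
We work on $\{y\in Y,\ 1<\ell<3r^{-\eta}\}$ with the metric $h\oplus h$ and its volume. We put $d=\ell-1$ and write $\Delta_x=\Delta_{h}$, $\Delta_y=\Delta_{h_2}$.

\emph{Step 1: an energy estimate.} Let $u\in H^2$ vanish for $y$ near $\p Y$ and for $\ell\ge2r^{-\eta}$. Set
\[
\mu=|d_y\ell|^2_{h_2},\quad A=\mu h^{-1}\oplus(-h_2^{-1}),\quad Z=A\,d\ell,\quad\Xi=A\,du,\quad V=\Xi^v.
\]
Then $Z\ell=0$ and $Zu=\langle V,\nabla_x\ell\rangle$. The field $Z$ is the multiplier of \cite{CFKU}. We claim that for a large $N=N(n)$,
\begin{equation}\label{eq_energy}
\mathcal I:=\int d^N\Big(\frac{|V|^2}\ell+\kappa\ell\Big(|\nabla u|^2+\frac{u^2}{d^2}\Big)\Big)\lesssim\int d^{N+1}\big(|\Delta_xu|^2+|\Delta_yu|^2\big).
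\end{equation}
Integrating the divergence of $d^N\big((Zu)\Xi-\frac12A(du,du)Z\big)$, we obtain
\begin{gather*}
\int\Big(Nd^{N-1}(Zu)^2+d^N\Hess\ell(\Xi,\Xi)\Big)=-\int d^N\big(Zu\,\div\Xi+\mathcal R\big),\\
\mathcal R=(\nabla_\Xi A)(d\ell,du)-\tfrac12(\nabla_ZA)(du,du)-\tfrac12A(du,du)\div Z.
\end{gather*}
Since $\mu-1=(h_2^{-1}-h^{-1})(d_y\ell,d_y\ell)$, it follows from \eqref{eq_h} and \eqref{eq_flat} that $|\nabla_{\Xi'}A|\lesssim r^{7/6}|\Xi'^v|+r^{13/6}|\Xi'|$ for every vector $\Xi'$. They also give
\[
|Z^v|+|\div Z|\lesssim r^{7/6},\quad|A(du,du)|\lesssim|V||\nabla u|+r^{7/6}|\nabla u|^2.
\]
Here the terms $(n-1)/\ell$ coming from the two factors cancel in $\div Z$. Consequently,
\[
|\mathcal R|\lesssim r^{7/6}|V||\nabla u|+r^{13/6}|\nabla u|^2,\quad|\div\Xi|\lesssim|\Delta_xu|+|\Delta_yu|+r^{7/6}|\nabla u|.
\]
Using \eqref{eq_conv}, the inequality $\kappa\ge r^2$, and Cauchy--Schwarz, we get
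\begin{equation}\label{eq_tan}
\int d^N\Big(\frac{|V|^2}\ell+\kappa\ell|\nabla_x^\perp u|^2\Big)\lesssim\int d^{N+1}\big(|\Delta_xu|^2+|\Delta_yu|^2\big)+\varepsilon^{1/6}\mathcal I.
\end{equation}
For fixed $y$, multiply $\Delta_xu$ by $f\p_\ell u$, where $f=\ell d^{N+1}$, and integrate in $x$. This gives
\[
\int f'\big(|\p_\ell u|^2-|\nabla_x^\perp u|^2\big)\le C_n\int\frac f\ell|\nabla_xu|^2+2\int f|\Delta_xu||\p_\ell u|.
\]
As $f/\ell\le f'/N$, for large $N$ this inequality and Hardy's inequality in $d$ yield
\[
\int\ell d^N\Big(|\nabla_xu|^2+\frac{u^2}{d^2}\Big)\lesssim\int\ell d^N|\nabla_x^\perp u|^2+\int\ell d^{N+2}|\Delta_xu|^2.
\]
Multiply by $\kappa$ and integrate in $y$. Since $\kappa\ell^2\le1$ and $|\nabla_yu|\lesssim|\nabla_xu|+|V|$, \eqref{eq_energy} follows from \eqref{eq_tan}.

\emph{Step 2: the advection terms.} Let $v=(\varpi(x)\varpi(y))^{(n-2)/2}H$. This factor removes the first order terms produced by the conformal change, and leaves potentials of size $O(r^{3/2})(1+\mathcal X)$, where $\mathcal X=|X^\dagger(x)|+|X_2(y)|$ in Euclidean norms. Hence
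\begin{equation}\label{eq_v}
|\Delta_xv|+|\Delta_yv|\lesssim r(\mathcal X+r^{1/4})\big(|\nabla v|+|v|/d\big).
\end{equation}
Take $u=\chi_1(y)\chi_2(r^\eta\ell)v$. Here $\chi_1\in C_0^\infty(Y)$ equals $1$ outside a thin collar of $\p Y$, and $\chi_2$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $y$ near the collar, $|H|\lesssim r^{2-n}$ by (A3) and Proposition \ref{prop_init}.

Let $s'=\min(s_0,(1+\theta)s)$. The definition of $\Psi_s$ gives $\Psi_s-\Psi_{s'}\lesssim\theta(1+\Psi_s)$. So for a small fixed $\theta>0$ we have $r_{s'}\le r_s^{1-\eta/2}$, and hence $|H|\le\mathcal B(s')$ where $\ell\ge r^{-\eta}/4$. By \eqref{eq_int} and \eqref{eq_r}, all terms below which come from neighborhoods of the sets where the cutoffs differ from $1$ are bounded by
\[
\mathcal E=\exp(C_\varepsilon s^{-K-1})\mathcal B(s')^2.
\]
Apply \eqref{eq_int} on products of $h$-balls of radius $d/10$, and then Fubini's theorem. From \eqref{eq_energy} and \eqref{eq_v} we get
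\begin{equation}\label{eq_max}
\mathcal I\lesssim\int d^{N-1}r^2\mathcal Mu^2+\mathcal E,
\end{equation}
where $\mathcal M$ is the sum of the maximal functions of $1_{B_8}|X^\dagger|^2$ at $x$ and of $1_{B_8}|X_2|^2$ at $y$. Both tend to zero in $L^n$ as $\lambda\to0$.

Write $x=\exp^h_y(\varpi(y)g_1(y)^{-1/2}\xi)$. Then $\ell=|\xi|$, and the volume is comparable to $r^{-n}dy\,d\xi$. For fixed $\xi$, the map $y\mapsto x$ has Jacobian close to $1$ and bounded multiplicity. The frame $\varpi g_1^{-1/2}$ has covariant derivative $O(r\beta)$. By the Jacobi equation, a unit vector $\Xi'$ tangent to the graph of this map therefore has $|\Xi'^v|\lesssim r\beta\ell$. So the coordinate derivative at fixed $\xi$ satisfies $|\p_yu|\lesssim r^{-1}|V|+\beta\ell|\nabla u|$. The embedding $W^{1,1}\subset L^{n/(n-1)}$, applied to $r^{2-n}u^2$, gives
\[
\int\mathcal Mr^{2-n}u^2dy\le o(1)\int\big(\kappa u^2+r|u||V|+\kappa\ell|u||\nabla u|\big)r^{-n}dy,\quad\lambda\to0.
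\]
After multiplication by $d^{N-1}$ and integration in $\xi$, the right hand side is $o(1)\mathcal I$. Hence \eqref{eq_max} gives $\mathcal I\lesssim\mathcal E$.

By \eqref{eq_int} we conclude that $\log\mathcal B(s)\le\log\mathcal B(s')+O(s^{-K-1})$. The same holds for larger parameters, and $\mathcal B(s_0)\lesssim1$. Summing a geometric series completes the proof.
\end{proof}

Let $\mathcal H_m$ be the space of complex homogeneous harmonic polynomials of degree $m$, with the norm of $L^2(\mathbb S^{n-1})$, and let $\pi$ be the projection onto $\mathcal H_{m+1}$. The next lemma says that the symbol of the conformal Killing operator is injective at complex frequencies, with a polynomial bound in $m$. It is false when $n=2$.

\begin{lem}\label{lem_symb}
For $a\in\mathbb C^n$ and $P\in\mathcal H_m$, we have $|a|\|P\|\lesssim(m+1)\|\pi((a\cdot\xi)P)\|$.
\end{lem}

\begin{proof}
We have $\pi((a\cdot\xi)P)=(a\cdot\xi)P-|\xi|^2(a\cdot\p P)/(2m+n-2)$. In the Fischer norm, for which $\p_i$ is the adjoint of $\xi_i$, its squared norm equals
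\[
|a|^2\|P\|_F^2+\|\bar a\cdot\p P\|_F^2-\frac{2\|a\cdot\p P\|_F^2}{2m+n-2}\ge\frac{n-2}{2m+n-2}|a|^2\|P\|_F^2,
\]
because $\sum\|\p_iP\|_F^2=m\|P\|_F^2$. Finally, $\|P\|_F^2=c_n\,n(n+2)\cdots(n+2m-2)\|P\|^2$.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{prop_sharp}
If $L_1u=0$ in $B_7$ and $y\in Y$, then
\[
|Tu(y)|\lesssim r^{-\eta}\sup\{|u(x)|:|x-y|\le5r^{1-2\eta}\}.
\]
\end{prop}

\begin{proof}
Put $E(y)=g_1(y)^{-1/2}$ and
\[
\tilde H(\xi,y)=H(y+E(y)\xi,y),\quad S(y,\rho)=\sup_{\rho\le|\xi|\le1/20}|\tilde H(\xi,y)|.
\]
Define $\vartheta_{-1}=1-3\eta$, $\vartheta_m=1-\eta-\eta(m+1)^{-1/2}$ for $m\ge0$, and $\rho_m=r^{\vartheta_m}$. Let
\[
b_0=\eta,\quad b_{m+1}=b_m+(m+\tfrac12)(\vartheta_{m+1}-\vartheta_m),\quad\alpha_m=m\vartheta_m-b_m.
\]
Then $b_m\gtrsim\sqrt m$. Since $\alpha_0=-\eta$ and $\alpha_{m+1}-\alpha_m=(\vartheta_m+\vartheta_{m+1})/2$, we have $\eta\le|\alpha_m|\le m+1$. We shall prove that
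\[
\mathcal S:=\sup_{y\in Y,\ m\ge0}r^{b_m}\rho_m^{n-2}S(y,\rho_m)\lesssim1.
\]
The proposition follows from the case $m=0$, by using a cutoff at scale $\rho_0$ in \eqref{eq_T}.

We have $r_s(y)=r_{w(y)}(y)$. Proposition \ref{prop_crude} with the parameter $w(y)$, together with \eqref{eq_r}, gives $S(y,\rho_m)\le\exp(O(w^{-K-1}))\le r^{-O(1/w)}$. In particular $\mathcal S<\infty$. Choose $(y_0,m)$ at which at least $\mathcal S/2$ is attained. If $\mathcal S$ is large, then $y_0\notin W$ by (A3), $w=w(y_0)$ is as small as we wish, and $b_m\lesssim1/w$. Thus
\begin{equation}\label{eq_m}
m\lesssim w^{-2}.
\end{equation}
We derive a contradiction for small $w$. Write $\beta=\beta(y_0)$, $R=\beta^{-3/4}$, and $y=y_0+z$ with $|z|\le2R$.

\emph{Step 1: one multipole dominates.} Fix such a $y$, and let $\Theta_+=\rho_m/\rho_{m+1}$ and $\Theta_-=\rho_{m-1}/\rho_m$. Then $\Theta_\pm^{m+n}\le r^{-C\eta}$. By \eqref{eq_m}, $\Theta_\pm\ge\Theta:=r(y_0)^{-cw^3}$ for some $c>0$. By \eqref{eq_r}, if $K\ge10$,
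\begin{equation}\label{eq_gap}
(m+1)\beta R+\log\log(1/r)=o(\log\Theta),\quad w\to0.
\end{equation}
The function $f(\xi)=\mathcal S^{-1}r^{b_m}\rho_m^{n-2}\tilde H(\rho_m\xi,y)$ satisfies $|f|\le1$ for $|\xi|\ge1$, and
\[
|f|\le\Theta_+^{m+n-3/2}\ \text{ for }|\xi|\ge\Theta_+^{-1},\qquad|f|\le\Theta_-^{-(m+n-5/2)}\ \text{ for }|\xi|\ge\Theta_-,
\]
the last bound holding when $m\ge1$. When $m=0$ we use instead $|f|\lesssim\Theta_-^{-1/2}$ for $|\xi|\asymp\Theta_-$. To see this, apply Caccioppoli's inequality on $\{1<|\xi|<1/(20\rho_0)\}$, where the drift is small in $L^n$, recalling that $H$ is bounded near the outer sphere. A cutoff of $f$ is then bounded in $L^{2n/(n-2)}$, and the interior estimate gives $|f|\lesssim|\xi|^{1-n/2}$.

On the annulus $2/\Theta_+\le|\xi|\le2\Theta_-$, subtract from $f$ the Newtonian potential of $\Delta f$. By the equation in $x$ and the $W^{2,2n}$ estimate, this changes $f$ by $O(r^{1/2-C\eta})$, which is negligible in comparison with all the bounds above. Expand the resulting harmonic function in spherical harmonics. The bound on $\Theta_-\le|\xi|\le2\Theta_-$ shows that the part regular at $0$ is $O(\Theta^{-1/2})$ on $|\xi|\le\Theta_-$. It also shows that the decaying terms of degree less than $m$ are $e^{O(m+1)}\Theta^{-1/2}$ on the unit sphere. The bound on $|\xi|=2/\Theta_+$ shows the same for the decaying terms of degree greater than $m$. On $|\log|\xi||\lesssim\beta R$ these estimates lose a factor $e^{O((m+1)\beta R)}$, which is harmless by \eqref{eq_gap}.

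Thus $f$ equals its decaying term of degree $m$, up to $O(\Theta^{-1/3})$. On the unit sphere this term is bounded by $2$. When $y=y_0$ its supremum is at least $1/4$, by the maximum principle.

Put $\rho=\rho_m(y_0)$ and $\nu=\alpha_m\nabla\log r(y_0)$. By \eqref{eq_r} and \eqref{eq_m}, we have $\beta\lesssim|\nu|\lesssim w^{-2}\beta$ and $(r(y)/r(y_0))^{\alpha_m}\asymp e^{\nu\cdot z}$. After dividing $\tilde H$ by a constant, we have shown that for $1/2\le|\xi|\le3$,
\begin{equation}\label{eq_pole}
\begin{gathered}
\tilde H(\rho\xi,y_0+z)=P_z(\xi)|\xi|^{2-n-2m}+O(\Theta^{-1/4}),\\
\sup_{\mathbb S^{n-1}}|P_z|\lesssim e^{\nu\cdot z},\quad\sup_{\mathbb S^{n-1}}|P_0|=1.
\end{gathered}
\end{equation}
We may define $P_z\in\mathcal H_m$ by projecting the left hand side on the unit sphere. Applying \eqref{eq_int} on balls of radius $\rho/(10m+10)$, we get $\|\nabla_zP_z\|\lesssim w^{-C}\rho^{-1}e^{\nu\cdot z}$.

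\emph{Step 2: the equation for $P_z$.} Write the two equations for $H$ in the variables $(\xi,y)$ and subtract. On $|\xi|\asymp\rho$ we have $g_2^{-1}(y)=E(y)^2+O(\rho)$ by \eqref{eq_hyp}. The terms $\Delta_\xi\tilde H$ cancel, and we get
\[
\p_{y_i}\big(g_2^{ij}\p_{y_j}\tilde H-2E^{ij}\p_{\xi_j}\tilde H\big)=O\big(\rho|\nabla_\xi\nabla\tilde H|+(1+\mathcal X)|\nabla\tilde H|\big).
\]
Integrate in $\xi$ against $\chi(|\xi|/\rho)Q(\xi/\rho)$, where $Q\in\mathcal H_{m+1}$ and $0\le\chi\in C_0^\infty((1,2))$. The multipole in \eqref{eq_pole} is orthogonal to $Q$, while
\[
\p_{\xi_j}\big(P|\xi|^{2-n-2m}\big)=-(2m+n-2)\pi(\xi_jP)|\xi|^{-n-2m}.
\]
We bound the right hand side by \eqref{eq_int} on the same balls as before. The growth of $Q$ is compensated by the decay of the multipole, so only powers of $m+1$ are lost. Freezing $E$ at $y_0$, we obtain on $|z|<R$,
\begin{equation}\label{eq_P}
\mathcal P(\p_z)P_z=R_0+\p_zR_1+\rho\,\p_z^2R_2,\quad\mathcal P(a)P:=\pi\big((E(y_0)a\cdot\xi)P\big),
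\end{equation}
where
\begin{gather*}
\|R_0\|\lesssim w^{-C}\mathcal M_1(z)e^{\nu\cdot z},\quad\|R_1\|\lesssim w^{-C}|z|e^{\nu\cdot z}+\Theta^{-1/5},\quad\|R_2\|\lesssim\Theta^{-1/5}.
\end{gather*}
Here $\mathcal M_1$ is the sum of $1+|X_2|$ and the maximal function of $1_{B_8}|X^\dagger|$. It is bounded in $L^{2n}_{\rm loc}$.

\emph{Step 3: inversion.} By Lemma \ref{lem_symb}, the matrix $\mathcal P=\mathcal P(\nu+i\zeta)$, $\zeta\in\R^n$, has the left inverse $\mathcal Q=(\mathcal P^*\mathcal P)^{-1}\mathcal P^*$. For $|\alpha|\le n+4$, it satisfies $\|\p^\alpha_\zeta\mathcal Q\|\lesssim w^{-C}(|\nu|+|\zeta|)^{-1-|\alpha|}$. Let $\phi_\sigma$ be a mollifier at scale $\sigma=\rho/\beta$, and let $\mathcal K$ be the inverse Fourier transform of $\widehat{\phi_\sigma}\mathcal Q$. A dyadic decomposition in $\zeta$ gives
\[
\|\p^\alpha\mathcal K(z)\|\lesssim w^{-C}(\sigma+|z|)^{1-n-|\alpha|}(1+|\nu||z|)^{-1},\quad|\alpha|\le2.
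\]
Let $P^\sharp=\chi_0(z/R)e^{-\nu\cdot z}P_z$, where $\chi_0\in C_0^\infty(B_1)$ equals $1$ on $B_{1/2}$. Then
\[
\phi_\sigma*P^\sharp=\mathcal K*\big(\mathcal P(\p_z+\nu)P^\sharp\big).
\]
At $z=0$ the left hand side is $P_0+O(w^{-C}\beta^{-1})$. On the right we insert \eqref{eq_P} and integrate by parts. Up to factors $w^{-C}$, the commutator with $\chi_0$ contributes $O((\beta R)^{-1})$. The term $R_0$ contributes $O(R^{1/2})$, by H\"older's inequality, and the first part of $R_1$ contributes $O(R)$. The remaining terms are bounded by $\Theta^{-1/5}e^{|\nu|R}$ times a power of $\log(1/r)$, hence by $\Theta^{-1/6}$ in view of \eqref{eq_gap}. Therefore
\[
1\lesssim w^{-C}\|P_0\|\lesssim w^{-C}\big(\beta^{-1/4}+\Theta^{-1/6}\big)\lesssim w^{(K+1)/4-C}.
\]
The exponent $C$ depends only on $n$. Fixing $K\ge\max(10,4C)$, we have a contradiction for small $w$.
\end{proof}

\section{Proof of Theorem \ref{thm_loc}}\label{sec_loc}

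Let $U=(U^1,\dots,U^n)$ solve $L_1U=0$ in $B_9$ with $U=x$ on the boundary. As $\lambda\to0$, $U\to x$ in $W^{2,2n}$. The functions $TU$ are uniformly bounded, and any limit is harmonic and equals $x$ on $W$. So $TU\to x$ in $W^{2,2n}(B_5)$, and both $U$ and $TU$ are coordinate systems. Define $v$ by $\id+v=U^{-1}\circ TU$. Then $v=0$ on $W$ and $v\to0$ in $C^1$. Proposition \ref{prop_sharp}, applied to $U-U(y)$, gives
\begin{equation}\label{eq_TU}
|TU-U|+|v|\lesssim r^{1-3\eta}\quad\text{on }Y.
\end{equation}

\begin{prop}\label{prop_gain}
The hypothesis \eqref{eq_hyp} implies that $|k|\lesssim r^{13/10}$ on $Y\cap\{t\le s_0\}$.
\end{prop}

\begin{proof}
In the coordinates $U$ and $TU$, respectively, $L_j=-a_j:\nabla^2$, where $a_j$ is the inverse matrix of $g_j$ in these coordinates, and $a_j\to I$ in $W^{1,2n}$. By Schauder's estimate and differentiation of the equation, bounded solutions are bounded in $W^{3,2n}_{\rm loc}$ in these coordinates. Choose solutions $q_i$ of $a_1:\nabla^2q_i=0$ in $B_8$ which converge in $C^2$ to a real basis of $\mathcal H_2$. Define $\tilde q_i$ by $T(q_i\circ U)=\tilde q_i\circ TU$. For $z=TU(y)$, apply Proposition \ref{prop_sharp} to the solution
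\[
q_i\circ U-q_i(z)-\nabla q_i(z)\cdot(U-z).
\]
Using \eqref{eq_TU}, we get $|\tilde q_i(z)-q_i(z)|\lesssim r(y)^{2-7\eta}$. The difference vanishes if $y\in W$.

Fix $x_1\in Y\setminus W$ with $t(x_1)\le s_0$, and from now on let $r=r(x_1)$. We work on the ball $\{t<t(x_1)+r^\eta\}$ centered at $p$, on which $r(y)\lesssim r$. We shrink this ball a fixed number of times by small multiples of $r^\eta$, and each cutoff costs a factor $r^{-C\eta}$. Interpolation between $L^2$ and $H^3$ gives, on its image under $TU$,
\[
\|\tilde q_i-q_i\|_{H^1}\lesssim r^{4/3-C\eta},\quad\|\tilde q_i-q_i\|_{H^2}\lesssim r^{2/3-C\eta}.
\]
Let $D_i=(a_2:\nabla^2q_i)\circ TU=(a_2:\nabla^2(q_i-\tilde q_i))\circ TU$. These functions are uniformly small. A change of variables and one integration by parts show that for test functions $\varphi$,
\begin{equation}\label{eq_D}
\|D_i\|_{L^2}\lesssim r^{2/3-C\eta},\quad\Big|\int D_ib\varphi\Big|\lesssim r^{4/3-C\eta}\|b\|_{W^{1,2n}}\|\varphi\|_{C^1}.
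\end{equation}
The matrices $\nabla^2q_i$ and $I$ form a basis of the symmetric matrices. The element of the dual basis corresponding to $I$ is $a_1/\tr a_1$. Hence $a_2=ca_1+\sum(a_2:\nabla^2q_i)b_i$, where $c=\tr a_2/\tr a_1$ and the $b_i$ are bounded in $W^{1,2n}$. We invert this relation and pull it back by $TU$. With $c$ now denoting $c\circ TU$, and with new $b_i$ of the same kind,
\[
(\id+v)^*g_1=cg_2+\sum D_ib_i+O(|D|^2).
\]
Expanding the left hand side, we find
\begin{equation}\label{eq_lie}
\Lie_vg_1-(c-1)g_1=ck+\sum D_ib_i+O(|D|^2+|v|^2+|\nabla v|^2).
\end{equation}
Take the trace free part and apply Korn's inequality to a cutoff of $v$. The term $|\nabla v|^2$ is absorbed since $\nabla v$ is uniformly small. By \eqref{eq_hyp}, \eqref{eq_TU} and \eqref{eq_D}, we get $\|\nabla v\|_{L^2}\lesssim r^{2/3-C\eta}$. The trace of \eqref{eq_lie} gives the same bound for $c-1$. Thus $(c-1)k$ and the quadratic terms are $O(r^{4/3-C\eta})$ in $L^1$, and
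\begin{equation}\label{eq_weak}
|\langle k-\Lie_vg_1+(c-1)g_1,\varphi\rangle|\lesssim r^{4/3-C\eta}\|\varphi\|_{C^1}.
\end{equation}

We now apply the operator $\mathcal N'$ of Lemma \ref{lem_N}. By \eqref{eq_dk}, $\mathcal N'k=O(r^{12/5})$, and therefore
\[
|\langle Jv,\varphi\rangle|\lesssim r^{4/3-C\eta}\|\varphi\|_{C^3},\quad J=\p_n^3+\sum_{j\le2}A_j\p_n^j.
\]
Given $\varphi$, solve the ordinary differential equation $J^t\tilde\varphi=\varphi$ with $\tilde\varphi=0$ for large $x_n$. The part of $\supp\tilde\varphi$ in $\{x_n\ge-1\}$ stays in our ball, since its center is $-e_n$. Cutting $\tilde\varphi$ off inside $W$, where $v=0$, we obtain $|\langle v,\varphi\rangle|\lesssim r^{4/3-C\eta}\|\varphi\|_{C^3}$. Since $k$ is trace free, \eqref{eq_weak} now gives
\[
|\langle k,\varphi\rangle|\lesssim r^{4/3-C\eta}\|\varphi\|_{C^4}.
\]
Finally, let $\varphi$ be a mollifier at a scale comparable to $r^\eta$, supported above $x_1$, which reproduces the values at $x_1$ of polynomials of degree at most $2/\eta$. The uniform $C^\infty$ bounds for $k$ on $\{x_n\ge0\}$ give $|k(x_1)|\lesssim r^{4/3-C\eta}$. We fix $\eta$ so small that $4/3-C\eta\ge13/10$.
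\end{proof}

Let $C_1$ be the constant in Proposition \ref{prop_gain}. It is independent of $s$ and $\lambda$. Choose $r_0>0$, smaller than the minimum of $r_{s_0}$ on the set in \eqref{eq_hyp}, with $C_1r_0^{1/20}\le1/2$. Then choose $\lambda$ so small that $|k|\le r_0^{5/4}/2$ on that set. Now \eqref{eq_hyp} holds for $s=s_0$. Whenever it holds, it holds with an additional factor $1/2$: this follows from Proposition \ref{prop_gain} where $r\le r_0$, and from the choice of $\lambda$ elsewhere. By continuity in $s$, \eqref{eq_hyp} holds for all $s\in(0,s_0]$. Letting $s\to0$ in \eqref{eq_hyp} and \eqref{eq_TU}, we get $k=0$ and $TU=U$ on the neighborhood $\{t<0\}$ of $0$. There $(X_1-X_2)U=(L_1-L_2)U=0$, and so $X_1=X_2$. This proves Theorem \ref{thm_loc}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_glob}

Sufficiency was noted in the introduction. For necessity we identify points through the values of solutions, as in \cite{LTU}, \cite{LLS}. Let $\tilde M_j=M_j\cup\mathcal O$ be the manifolds of Lemma \ref{lem_cap}, obtained by attaching a cap with interior $\mathcal O$ along $\Gamma_0\subset\Gamma$. Let $L_j$ be the extended operators and $G_j$ their Dirichlet inverses. A superscript $0$ denotes the interior. The kernel $G_j(y,x)$ solves $L_j$ in $y$ and $L_j^*$ in $x$ off the diagonal. It is locally $O(|x-y|^{2-n})$, by the boundedness of $G_j:L^{2n/(n+2)}\to L^{2n/(n-2)}$ and \eqref{eq_int}.

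Let $B\subset\tilde M_j^0$ be a union of two small disjoint closed balls. The functions $G_jf$, $f\in C_0^\infty(\mathcal O\setminus B)$, approximate in $L^2(B)$ every solution defined near $B$. Indeed, if $\varphi\in L^2(B)$ annihilates them, then $G_j^*\varphi$ is supported in $B$ by unique continuation, and so $\varphi$ annihilates all those solutions. By interior estimates, the functions $G_jf$, $f\in C_0^\infty(\mathcal O)$, therefore separate interior points, have no common interior zero, and provide coordinates near each interior point. They are continuous on $\tilde M_j$ and vanish on its boundary.

Call $(\Omega,F)$ a \emph{match} if $\Omega\subset\tilde M_1^0$ is a connected open set containing $\mathcal O$, and $F:\Omega\to\tilde M_2^0$ is a local $C^{1,1}$ diffeomorphism, smooth off $\Gamma_0$ and equal to the identity on $\mathcal O$, such that for some $c>0$,
\begin{equation}\label{eq_match}
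F^*g_2=cg_1,\quad F^*L_2=c^{-1}L_1,\quad G_1f=(G_2f)\circ F,\quad f\in C_0^\infty(\mathcal O).
\end{equation}
By Lemma \ref{lem_cap}, $(\mathcal O,\id)$ is a match. The last identity in \eqref{eq_match} shows that matches are injective and agree on overlaps. Hence there is a largest match $(\Omega,F)$. Put
\[
\tilde G(y,x)=G_2(y,F(x))c(x)^{n/2-1},\quad y\in\tilde M_2^0,\ x\in\Omega.
\]
By \eqref{eq_match}, $\int\tilde G(y,\cdot)L_1\varphi\,dV_{g_1}=(F_*\varphi)(y)$ for $\varphi\in C_0^\infty(\Omega)$. So for $y\in\Omega$, the function $\tilde G(F(y),\cdot)-G_1(y,\cdot)$ is annihilated by $L_1^*$ on $\Omega$. It vanishes on $\mathcal O$, and hence on $\Omega$.

We shall also use the transformation laws of the connection and of the Schouten tensor $\mathsf P$. With $c=e^{2\phi}$, on $\Omega\cap M_1^0$ they read
\begin{equation}\label{eq_prol}
F^*\nabla^{g_2}=\nabla^{cg_1},\quad\Hess_{g_1}\phi=\mathsf P_{g_1}-F^*\mathsf P_{g_2}+d\phi\otimes d\phi-\tfrac12|d\phi|^2g_1.
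\end{equation}
This is a closed first order system for $(F,dF,d\phi)$, at most quadratic in $d\phi$. If $\phi\in W^{1,2n}$ up to a smooth piece of the boundary of a domain, then $\phi\in W^{2,n}$ there. Iteration shows that $F$ and $\phi$ are smooth up to that piece.

Let us prove that $\Omega=\tilde M_1^0$. We consider two kinds of points $x_0$, each lying on a hypersurface with a distinguished side $W\subset\Omega$.

(a) $x_0\in\Gamma_0$ and $W=\mathcal O$. The boundary normal coordinates identify neighborhoods of $x_0$ in the two manifolds.

(b) $x_0\in\p\Omega\cap M_1^0$ lies on the boundary of a small ball $W\subset\Omega$. By \eqref{eq_match} and the separation properties, $F(x)$ has a limit $y_0\in M_2^0$ as $x\to x_0$. We can choose an $n$-tuple $f$ such that $G_1f$ and $G_2f$ are coordinates near $x_0$ and $y_0$, since each condition is the nonvanishing of a nonzero polynomial in $f$. Then $F=(G_2f)^{-1}\circ G_1f$ is the restriction of a $W^{2,2n}$ diffeomorphism near $x_0$. By \eqref{eq_prol}, $F|_W$ and $c|_W$ extend smoothly across $\p W$ near $x_0$. We use these extensions to replace $g_2$ by $c^{-1}F^*g_2$.

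In both cases Lemma \ref{lem_nf} applies. Together with the corresponding time change of $L_2$, it gives (A1) and (A2), in coordinates in which $F=\id$ on $W$. The kernel
\[
H(x,y)=\begin{cases}G_1(y,x)/\omega(x),&y\in W,\\ \tilde G(y,x)/\omega(x),&x\in W,\end{cases}
\]
satisfies (A3). By Theorem \ref{thm_loc}, the two operators coincide near $x_0$ in these coordinates. So do $G_1f$ and $G_2f$, by unique continuation. The match thus extends to a neighborhood of $x_0$. Case (a) gives $\Gamma_0\subset\Omega$. If $\Omega\ne\tilde M_1^0$, a point as in (b) then exists, which contradicts maximality.

By \eqref{eq_match}, $F:\tilde M_1^0\to\tilde M_2^0$ is proper, hence bijective, and it maps $M_1^0$ onto $M_2^0$. Let $u_j=G_jf$ with $0\le f\not\equiv0$. Then $u_j\in W^{2,2n}(\tilde M_j)$. By Hopf's lemma, which holds for drifts in $L^p$, $p>n$, see \cite{Naz}, we have $du_j\ne0$ near the boundary. There $c=|du_1|^2/(|du_2|^2\circ F)$. Thus $F$ is bi-Lipschitz and $\phi\in W^{1,2n}(M_1)$. By \eqref{eq_prol}, $F$ extends to a smooth diffeomorphism $M_1\to M_2$, with $F=\id$ and $c=1$ on $\Gamma_0$.

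Finally, let $u_j$ be the solutions on $M_j$ with the same trace $f\in C_0^\infty(\Gamma)$. Then $u_1-u_2\circ F$ is a solution with zero Cauchy data on $\Gamma_0$, so it vanishes. Hence $f=f\circ F$ for all such $f$, and $F|_\Gamma=\id$. Lemma \ref{lem_cap} gives $c|_\Gamma=1$. This proves Theorem \ref{thm_main}.

\begin{proof}[Proof of Corollary \ref{cor_main}]
(i) Let $\sigma=c^{(n-2)/2}$. The divergence conditions give
\[
0=\div_{g_1}(\sigma X_1+\nabla\sigma)=\Delta_{g_1}\sigma+X_1\sigma.
\]
Since $\sigma=1$ on $\p M_1$, we have $\sigma\equiv1$.

(ii) Since $F$ fixes $\Gamma$, the metrics $g_1$ and $F^*g_1=cg_1$ give $\Gamma$ the same mean curvature. Hence $\p_\nu c=0$, and $(F,dF,d\phi)=(\id,I,0)$ on $\Gamma$. Uniqueness for the system \eqref{eq_prol} along curves gives $F=\id$ and $c=1$.
\end{proof}

\appendix

\section{Boundary determination}

Only the induced metric has to be determined at the boundary.

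\begin{lem}\label{lem_cap}
If $\Lambda^\Gamma_{g_1,X_1}=\Lambda^\Gamma_{g_2,X_2}$, then $g_1=g_2$ on $T\Gamma$. Moreover, one can attach to $M_1$ and $M_2$ a common cap, with connected interior $\mathcal O$, along a ball $\Gamma_0\Subset\Gamma$, and extend $g_j,X_j$ by the same smooth coefficients on the cap. The extension of $g_1$ is smooth, that of $g_2$ is Lipschitz, and $G_1f=G_2f$ on $\mathcal O$ for $f\in C_0^\infty(\mathcal O)$.
\end{lem}

\begin{proof}
Taking for $v$ the harmonic extension of $\varphi$, we have
\[
|\langle(\Lambda_{g,X}-\Lambda_{g,0})f,\varphi\rangle|=\Big|\int_MX(u)v\,dV\Big|\lesssim\|f\|_{H^{1/2}}\|v\|_{L^{2n/(n-1)}}.
\]
Hence $\Lambda_{g,X}-\Lambda_{g,0}:H^{1/2}\to H^{-1/2}$ is compact. The principal symbols $|\xi|_{g_j}dS_{g_j}$ of $\Lambda_{g_j,0}$, see \cite{LU}, therefore agree over $\Gamma$. As $n\ge3$, so do the induced metrics.

In boundary normal coordinates, attach the set $\{-\chi(x')\le x_n\le0\}$, where $\chi\ge0$ is a small smooth function with $\{\chi>0\}=\Gamma_0$. Use on it the zero vector field and a smooth extension of $g_1$. The trace of $G_1f$ on $\p M_1$ is supported in $\overline{\Gamma_0}$. Solve the Dirichlet problem in $M_2$ with this trace, and extend the solution by $G_1f$ on $\mathcal O$. The equality of the boundary maps extends by density to $H^{1/2}$ functions supported in $\overline{\Gamma_0}$. It shows that the function so obtained is the weak solution $G_2f$.
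\end{proof}

\section{Conformal geodesic coordinates}

A curve with velocity $u$ and acceleration $a=\nabla_uu$ is a conformal geodesic if
\[
\nabla_ua=3\frac{\langle u,a\rangle}{|u|^2}a-\frac{3|a|^2}{2|u|^2}u+|u|^2\mathsf P(u,\cdot)^\sharp-2\mathsf P(u,u)u.
\]
This equation for parametrized curves is invariant under conformal changes of the metric and affine changes of the parameter \cite{BE}. The use of such curves to fix a gauge goes back to \cite{FS}. In coordinates the equation reads $\dddot x=\mathcal C_g(x,\dot x,\ddot x)$. We put $\mathcal N(g)(x)=\mathcal C_g(x,e_n,0)$. This is a smooth function of the $2$-jet of $g$ at $x$, and it vanishes identically exactly when the lines $x_n\mapsto(x',x_n)$ are conformal geodesics.

\begin{defn}\label{def_nf}
Metrics $g_1$ and $g_2=g_1+k$ are in normal form near $0$ if the following hold.
\begin{itemize}
\item[(i)] $g_1$ is smooth and $g_1(0)=I$. The tensor $k$ is continuous, zero on $W$, smooth on $\{x_n\ge0\}$, and $\tr_{g_1}k=0$.
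\item[(ii)] $\mathcal N(g_1)=0$, and $\mathcal N(g_2)=0$ for $x_n>0$.
\item[(iii)] At $x_n=0+$, $\p_n$ is the unit normal and $(\p_nk)(\p_n,\cdot)=0$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem_nf}
Let $g_1$ be smooth near a point of a smooth hypersurface $\Sigma$. Let $g_2$ be continuous, equal to $g_1$ on one side $W$, and smooth up to $\Sigma$ on the other side. Then $g_1$, in a smooth chart, and a Lipschitz conformal multiple of $g_2$, in a $C^{1,1}$ chart, are in normal form. The second chart and the conformal factor are smooth up to $\Sigma$ from either side. On $W$ the charts agree and the factor is $1$. If $g_2$ is smooth, so are the second chart and the factor.
\end{lem}

\begin{proof}
Multiply $g_2$ on the second side by a factor equal to $1$ on $\Sigma$, with normal derivative chosen so that the two mean curvatures of $\Sigma$ agree. This is unnecessary if $g_2$ is smooth. Let $x'$ be coordinates on $\Sigma$, orthonormal at the given point. For each metric, let $(x',x_n)$ label the point at time $x_n$ on the conformal geodesic which leaves $x'$ with unit normal velocity and zero acceleration. The charts agree on $W$, and to first order on $\Sigma$. They differ from boundary normal coordinates by $O(x_n^3)$. This gives (ii), (iii), and $\tr_{g_1}g_2=n+O(x_n^2)$. It remains to multiply $g_2$ by $n/\tr_{g_1}g_2$.
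\end{proof}

\begin{lem}\label{lem_N}
For metrics in normal form, let $\mathcal N'$ be the linearization of $\mathcal N$ at $g_1$. For scalar and vector valued distributions $f$ and $v$,
\[
\mathcal N'(fg_1)=0,\quad\mathcal N'(\Lie_vg_1)=-Jv,\quad J=\p_n^3+\sum_{j\le2}A_j(x)\p_n^j,
\]
with smooth matrices $A_j$ determined by $g_1$. The distribution $\mathcal N'k$ is a function, and for small $k$ it is bounded by $C\sum_{|\alpha|\le2}|\p^\alpha k|^2$ almost everywhere.
\end{lem}

\begin{proof}
It suffices to consider smooth $f$ and $v$. The first identity is conformal invariance. If $\phi_\epsilon$ is the flow of $v$, the curves $x_n\mapsto\phi_\epsilon^{-1}(x',x_n)$ are conformal geodesics of $\phi_\epsilon^*g_1$. Differentiating their equation at $\epsilon=0$ gives the second identity.

For $x_n>0$, the bound for $\mathcal N'k$ follows from $\mathcal N(g_1+k)=\mathcal N(g_1)=0$. A measure on $\{x_n=0\}$ could only come from terms containing $\p_n^2k$. These occur in the $x_n$-derivative of $\nabla_{\p_n}\p_n$ and in $\mathsf P(\p_n,\cdot)$. On $\{x_n=0\}$ they involve only $\p_n^2k(\p_n,\cdot)$ and $\tr_{g_1}\p_n^2k$. The corresponding components of $\p_nk$ have no jump, by (i) and (iii).
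\end{proof}

\end{document}
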